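\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Asymptotic Speeds for General Reaction Terms]
{Asymptotic Speeds of Spread for Fractional Reaction-Diffusion Equations with General Reaction Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Front-like solutions of $\partial_tu+Au=g(u)$ on $\R$ are studied, where $A$ is a possibly skew fractional differential operator of order $\alpha\in(0,2)$ and $g$ is a Lipschitz function with $g(0)=g(1)=0$. For $\alpha\le1$ it is shown that every level $\lambda$ with $g(\lambda)\ne0$ has an asymptotic speed. Nothing is assumed about the sign of $g$ or its zeros. The speed is $+\infty$ exactly if $g\ge0$ on $[0,\lambda]$, and $-\infty$ exactly if $g\le0$ on $[\lambda,1]$. Otherwise it is the speed $c$ of a travelling wave, and for step-like data the level advances by $ct+O(t^{1/(1+\alpha)})$, with an optimal exponent. For every $\alpha>1$, on the other hand, there is a $C^1$ function $g\ge0$ for which the asymptotic speed does not exist. It does exist for piecewise monotone $g$ if unstable zeros of the critical order $\alpha/(\alpha-1)$ are excluded. The main tool is a flux estimate for the adjoint of a linearized wave equation.
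\end{abstract}

\maketitle

\section{Introduction}

For the classical equation
\begin{equation}\label{local}
\partial_tu-\partial_x^2u=g(u),\qquad g(0)=g(1)=0,
\end{equation}
the motion of a solution that starts from the Heaviside function $H$ is well understood. If $g$ is monostable or bistable, there is a number $c^*$ such that
\begin{equation}\label{est0}
\lim_{t\to\infty}\ \sup_{x\le-ct}u(x,t)=0
\end{equation}
for $c>c^*$ and
\begin{equation}\label{est1}
\lim_{t\to\infty}\ \inf_{x\ge-ct}u(x,t)=1
\end{equation}
for $c<c^*$; see \cite{kpp,aw,fm}. For other $g$ the solution may split into a terrace of waves, so that different levels travel at different speeds \cite{fm,dgm}. Pol\'a\v cik \cite{pol} established this picture without assuming that the zeros of $g$ are nondegenerate. His proofs rely on the phase plane and on counting intersections.

\smallskip
This note deals with the corresponding question for
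\begin{equation}\label{rde}
\partial_tu+Au=g(u),
\end{equation}
where neither tool is available. Here $A$ is the operator of order $\alpha\in(0,2)$ for which $\partial_t+A$ has the fundamental solution $p_t(x)=t^{-1/\alpha}f(xt^{-1/\alpha})$, and $f$ is the stable density with characteristic function
\[
\xi\mapsto\exp\big(-|\xi|^\alpha e^{-i\frac\pi2\beta\alpha'\operatorname{sign}\xi}\big),\qquad -1<\beta<1,
\]
where $\alpha'=\alpha$ for $\alpha\le1$ and $\alpha'=\alpha-2$ for $\alpha>1$. The distribution function of $f$ is denoted by $F$. The choice $\beta=0$ gives $A=(-\Delta)^{\alpha/2}$. Throughout, $g$ is Lipschitz continuous on $[0,1]$, vanishes at $0$ and $1$, and is extended by zero to $\R$.

\smallskip
Engler \cite{engler} considered \eqref{rde} with $g\in C^1$ and data supported on $[0,\infty)$. His Theorem 3.1 gives \eqref{est1} for all $c$ if $g\ge0$ and one of the following holds:
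\begin{itemize}
\item $\alpha<1$ and $g>0$ on $[\frac{1-\beta}2,1)$;
\item $\alpha=1$ and $g>0$ on $(0,1)$;
\item $\alpha>1$, $g>0$ on $(0,1)$, and $g(\zeta)\ge c_0\zeta^\gamma$ near $0$ with $c_0>0$, $\gamma<\frac\alpha{\alpha-1}$.
\end{itemize}
His Theorem 3.2 gives \eqref{est0} for some $c$ if $g'(0)<0$.

\smallskip
The three standard classes of reactions have since been studied in detail, mostly for $\beta=0$. In the KPP case the spread is exponentially fast \cite{cr}. Ignition waves exist exactly if $\alpha>1$, and monostable waves with $g(\zeta)\asymp\zeta^\gamma$ exist exactly if also $\gamma\ge\frac\alpha{\alpha-1}$ \cite{mrs,gh}. Algebraic rates of acceleration were bounded in \cite{cgz} and determined in \cite{zz,bcl}. Bistable waves were constructed in \cite{chmaj,gz}, and in \cite{ak} for skew operators with $\alpha>1$. More general kernels are treated in \cite{ac,bc}. Outside these classes, solutions with several layers are known for the periodic, balanced, nondegenerate reactions of dislocation theory; see \cite{cdp} and the references there. I know of no published result that gives an asymptotic speed for \eqref{rde} with a general $g$.

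\medskip
The natural conjecture is that, for every $g$, each level $\lambda$ with $g(\lambda)\neq0$ has an asymptotic speed in $[-\infty,\infty]$. It is shown here that \emph{this is true if and only if $\alpha\le1$}. For $\alpha\le1$, Theorem \ref{main} also characterizes the levels with infinite speed. It identifies the finite speeds as wave speeds and locates the corresponding levels with an optimal error. The function $g$ may change sign infinitely often and may vanish on intervals or on a Cantor set. In this range, Engler's sufficient conditions are thus replaced by a necessary and sufficient one, and his bound on the speed by an exact threshold. For $\alpha>1$, Theorem \ref{counter} gives a counterexample. Theorem \ref{positive} shows that among piecewise monotone $g$ the conjecture can fail only because of zeros of critical order.

\smallskip
These theorems are the subject of section 3. Their proofs use confined wave profiles, which are introduced in section 2 together with the main new estimate, Proposition \ref{key}. Section 4 collects the comparison principle and some kernel estimates.

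\section{A Class of Confined Wave Profiles}

We add to the travelling wave equation a source far to the right and a sink far to the left, and we estimate how much the speed changes when one of them is removed. Truncated problems with a normalization at the origin go back to \cite{bns}; see also \cite{mrs}. Testing each speed by a monotone auxiliary problem is in the spirit of \cite{wein}.

\smallskip
Fix an interval $[m_0,m_1]$ with $m_0+m_1=1$, numbers $\ell\ge1$, $C_0\ge1$, $\kappa\ge2\ell$, and a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=\kappa$ on $[1,\infty)$. Constants $C$ may depend on these data and on $\alpha,\beta$. They do not depend on the following parameters: a speed $c$ with $|c|\le C_0$, numbers $a,b$ with $a+b>0$, and a function $G$ with Lipschitz constant at most $\ell$ that vanishes outside $(m_0,m_1)$. Consider
\begin{equation}\label{conf}
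cU'+AU=E(x,U),
\end{equation}
where
\[
E(x,\zeta)=G(\zeta)+\chi(x-b)(m_1-\zeta)-\chi(-x-a)(\zeta-m_0).
\]
A \emph{profile} is a nondecreasing solution with values in $[m_0,m_1]$. Put $\Lambda=\kappa+\ell+1$, $\Phi(x,\zeta)=\Lambda\zeta+E(x,\zeta)$, and
\begin{equation}\label{res}
r(x)=\int_0^\infty e^{-\Lambda t}p_t(x-ct)\,dt .
\end{equation}
Then \eqref{conf} means that $U=r*\Phi(\cdot,U)$. Note that $\int r=1/\Lambda$ and $1\le\partial_\zeta\Phi\le2\Lambda$. Also, $\Phi$ is nondecreasing in $x$ for $\zeta\in[m_0,m_1]$.

\smallskip
We shall often use the \emph{reflection} $u(x,t)\mapsto1-u(-x,t)$. It replaces $\beta$ by $-\beta$ and $g(\zeta)$ by $-g(1-\zeta)$. It maps profiles to profiles, with $(c,a,b)$ replaced by $(-c,b,a)$.

\begin{lmm}\label{basic}
a) Profiles exist. If $V\ge m_0$ is bounded and $V\ge r*\Phi(\cdot,V)$, then there is a profile $U\le V$.

b) There is $C_1$, depending only on $\alpha,\beta,C_0$ and $m_1-m_0$, such that every profile satisfies, for $y\ge1$,
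\[
U(-a-1-y)-m_0\le\frac{C_1}{\kappa y^{\alpha}},\qquad m_1-U(b+1+y)\le\frac{C_1}{\kappa y^{\alpha}} .
\]

c) The derivative $h=U'$ of a profile is continuous, tends to $0$ at $\pm\infty$, and satisfies $0<h\le C$. If $\alpha>1$, then $U''$ is bounded and continuous.
\end{lmm}

\begin{proof}
a) The map $U\mapsto r*\Phi(\cdot,U)$ preserves order, and it preserves the class of nondecreasing functions with values in $[m_0,m_1]$. Its iterates starting from the constant $m_0$ increase to a profile and stay below $V$.

b) We have $E(x,U)+(\kappa-\ell)(U-m_0)\le\kappa(m_1-m_0)\one_{x>-a-1}$. Using the kernel \eqref{res} with $\kappa-\ell\ge\kappa/2$ in place of $\Lambda$, we get
\[
U(-a-1-y)-m_0\le\kappa(m_1-m_0)\int_0^\infty e^{-\kappa t/2}F\big(-(y+ct)t^{-1/\alpha}\big)\,dt .
\]
The last factor is $O(ty^{-\alpha})$ for $t\le y/(2C_0)$, and it is at most $(2C_0t/y)^2$ for larger $t$. This gives the first estimate. The second follows by reflection.

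c) Let $\mu$ be the Stieltjes measure of $\Phi(\cdot,U)$. It is finite, and it is nonzero by b). Thus $U$ is absolutely continuous with $h=r*\mu>0$, and therefore $\mu$ has a density $\mu\le2\Lambda h+C$. Write $r=r_1+r_2$, where $r_1$ comes from the times $t<1/(4\Lambda)$ in \eqref{res}. Then $r_2\le C$, so that $h\le2\Lambda r_1*h+C$. Since $\|2\Lambda r_1\|_1\le\frac12$ and $h\in L^1$, iteration shows that $h\le 2C$. Hence $\mu$ is bounded, and $h$ is uniformly continuous and integrable. If $\alpha>1$, then $r'\in L^1$ because $\|p_t'\|_1\le Ct^{-1/\alpha}$, and $U''=r'*\mu$.
\end{proof}

Suppose that along a sequence of profiles $c$ converges, $G$ converges uniformly, and $a,b$ converge in $(-\infty,\infty]$. By c), a subsequence converges locally uniformly. The limit solves \eqref{conf}, with the sink omitted if $a\to\infty$ and the source omitted if $b\to\infty$. If the limit is not constant, it has the properties in c), by the same proof. If $a\to\infty$, its value at $-\infty$ is a zero of $G$, as one sees from the integral equation.

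\medskip
Now let $G$ be smooth and let $U$ be a profile. Put $Q=\partial_\zeta\Phi(\cdot,U)$ and
\[
\Gamma_-=\chi'(-x-a)(U-m_0),\qquad \Gamma=\Gamma_-+\chi'(x-b)(m_1-U).
\]
Then
\begin{equation}\label{heq}
h=r*\mu,\qquad \mu=Qh+\Gamma\ge h,\qquad \int\mu=\Lambda(m_1-m_0).
\end{equation}
Define $h^*=\sum_{n\ge0}h_n^*$, where $h_0^*(y)=r(-y)$ and
\[
h^*_{n+1}(y)=\int h_n^*(x)Q(x)r(x-y)\,dx .
\]
This function solves the adjoint equation
\begin{equation}\label{adj}
h^*(y)=\int r(x-y)\,\nu(dx),\qquad \nu=\delta_0+Qh^*\,dx .
\end{equation}
Part b) of the next lemma is a one-sided form of the familiar Melnikov formula for the variation of a wave speed; compare \cite{mp}.

\begin{lmm}\label{lin}
The function $h^*$ is integrable and has the following properties.

a) For every Borel set $D$ with $0\notin D$,
\begin{equation}\label{flux}
\iint r(x-y)\big(\one_D(y)-\one_D(x)\big)\,\nu(dx)\,\mu(dy)=\int_D\Gamma h^*\ \ge0 .
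\end{equation}

b) Let $\omega\in C_c^\infty(m_0,m_1)$. Let $c_\tau$, $a_\tau$, $b$, $G+\sigma_\tau\omega$ be admissible parameters that depend smoothly on $\tau\ge0$ and equal those of $U$ at $\tau=0$. With dots denoting derivatives at $\tau=0$, put
\[
\psi=\dot\sigma\,\omega(U)+\dot a\,\Gamma_--\dot c\,h .
\]
If $\gamma>\int\psi h^*$, then for all small $\tau>0$ there is a profile $U_\tau$ for these parameters with $U_\tau(0)\le U(0)+\gamma\tau$.
\end{lmm}

\begin{proof}
Consider the positive operator $Tw=r*(Qw)$ on the space $\cC$ of continuous functions with limits at $\pm\infty$. The function $T1$ tends to $1-\kappa/\Lambda$ at $\pm\infty$. Also $Th=h-r*\Gamma$, and $r*\Gamma$ is continuous and positive. For large $N$, the function $\phi=1+Nh$ therefore satisfies $T\phi\le(1-\epsilon)\phi$ with some $\epsilon>0$. Hence $\|T^n\|$ decays geometrically. For any $\varphi\in\cC$, the function $w=\sum_nT^n(r*\varphi)\in\cC$ satisfies
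\[
cw'+Aw-(Q-\Lambda)w=\varphi,\qquad w(0)=\int\varphi h^*,\qquad w(-\infty)=\varphi(-\infty)/\kappa .
\]
The choice $\varphi=1$ shows that $h^*\in L^1$.

By \eqref{heq} and \eqref{adj}, the left side of \eqref{flux} equals $\int_Dh^*\mu-\int_Dh\,d\nu=\int_Dh^*(\mu-Qh)$. This proves a).

For b), take $\varphi=\psi+2\epsilon$ with $\epsilon>0$ so small that $w(0)<\gamma$. After mollifying $w$, we have a function with bounded derivatives such that
\[
cw'+Aw-(Q-\Lambda)w\ge\psi+\epsilon,\qquad w(0)<\gamma,\qquad w(-\infty)>0 .
\]
For small $\tau>0$, the function $V=U+\tau w$ then satisfies $V\ge m_0$ and
\[
c_\tau V'+AV-E_\tau(x,V)\ge\epsilon\tau-O(\tau^2)\ge0
\]
uniformly on $\R$. Lemma \ref{basic} a) gives a profile below $V$.
\end{proof}

Identity \eqref{flux} says that the net flux of a certain jump process away from the origin is nonnegative. If $\alpha\le1$, long jumps back to the origin are so frequent that this forces $h^*$ to be concentrated there.

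\begin{prpstn}\label{key}
Let $\alpha\le1$ and $\delta>0$. There are $M$ and $C_2$, depending only on $\delta$ and the fixed data, such that every profile with smooth $G$, $a,b\ge M$, and $|G(U(0))|\ge\delta$ satisfies
\[
\int h^*\le C_2\int hh^*,\qquad \int\Gamma_-h^*\le C_2\,a^{-1-\alpha}\int hh^* .
\]
\end{prpstn}

\begin{proof}
We use the bounds for $r$ in Lemma \ref{kernel}. The equation at $x=0$ reads
\[
\int r(-y)\big[\Lambda(U(y)-U(0))+E(y,U(y))\big]\,dy=0 .
\]
The bracket is bounded by $C$. For $|y|\le M$ it differs from $G(U(0))$ by at most $2\Lambda\int_{-M}^Mh$. Hence $\delta/\Lambda\le2\int_{-M}^Mh+CM^{-\alpha}$. Fix $M\ge4$ so large that this implies $\int_{-M}^Mh\ge\delta/(4\Lambda)$. From now on constants may depend on $\delta$ and $M$. By \eqref{heq},
\begin{equation}\label{hlow}
h(x)\ge\int_{-M}^Mr(x-y)\,\mu(dy)\ge C^{-1}(1+|x|)^{-1-\alpha}.
\end{equation}
Put $N(\rho)=\nu([-\rho,\rho])$. From \eqref{hlow} and $h^*(y)\ge r(-y)$ we obtain
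\begin{equation}\label{start}
N(4M)\le C\int hh^* .
\end{equation}

Let $\rho\ge M$. Let $\mu_1$ be the restriction of $\mu$ to $\rho<|y|\le4\rho$, and $\nu_1$ the restriction of $\nu$ to $|x|\le4\rho$. Proposition \ref{bil} provides $z_+\in[2\rho,3\rho]$ and $z_-\in[-3\rho,-2\rho]$ at which the flux $B_z$ defined in \eqref{Bdef} satisfies
\[
|B_{z_\pm}(\mu_1,\nu_1)|\le C\rho^{-1-\alpha}\|\mu_1\|\,N(4\rho).
\]
Use \eqref{flux} with $D=\R\setminus(z_-,z_+]$, and split the integral into four parts.
\begin{itemize}
\item For $|x|>4\rho$ the integrand is nonpositive. Keeping only $|y|\le M$ and using \eqref{hlow}, we bound this part by $-C^{-1}\rho^{-1-\alpha}(N(8\rho)-N(4\rho))$.
\item For $|x|\le4\rho$ and $|y|\le\rho$ the integrand is nonpositive.
\item The part with $|x|\le4\rho$ and $\rho<|y|\le4\rho$ is $B_{z_+}(\mu_1,\nu_1)-B_{z_-}(\mu_1,\nu_1)$.
\item For $|x|\le4\rho<|y|$ the integrand vanishes unless $|x|\le3\rho$. This part is at most $CN(4\rho)\int_{|y|>4\rho}|y|^{-1-\alpha}\mu(dy)$.
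\end{itemize}
The sum is nonnegative, and so
\[
N(8\rho)\le N(4\rho)\Big(1+C\int_{|y|>\rho}(\rho/|y|)^{1+\alpha}\,\mu(dy)\Big).
\]
Summed over $\rho=2^jM$, $j\ge0$, the integrals on the right add up to at most $2\|\mu\|\le C$. Hence $\|\nu\|\le CN(4M)$. With \eqref{start} and $Q\ge1$ this proves the first estimate.

For the second, choose $z\in[-a/2,-a/4]$ by Proposition \ref{bil} applied to $\mu,\nu$, and take $D=(-\infty,z]$ in \eqref{flux}. This gives
\[
\int\Gamma_-h^*=-B_z(\mu,\nu)\le Ca^{-1-\alpha}\|\nu\|\le Ca^{-1-\alpha}\int hh^* .\qedhere
\]
\end{proof}

\begin{lmm}\label{lowend}
Let $\alpha\le1$. Let $W\in\cC$ be nondecreasing and not constant, and suppose that $W(x+ct)$ is a supersolution of \eqref{rde}. Then $g$ takes negative values in every right neighborhood of $\theta=W(-\infty)$. In particular, $\theta\ge0$.
\end{lmm}

\begin{proof}
Suppose that $g\ge0$ on $[\theta,\theta+\epsilon]$, where $\theta<\theta+\epsilon=W(d)$. The solution of $\partial_tv+Av=0$ with initial data $\min(W,\theta+\epsilon)$ is then a subsolution of \eqref{rde}. Hence $W(x+ct)\ge\theta+\epsilon F((x-d)t^{-1/\alpha})$. Put $x=-(c+1)t$ and let $t\to\infty$. The left side tends to $\theta$, while the argument of $F$ stays bounded. This is a contradiction.
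\end{proof}

We can now remove the sink. Take $[m_0,m_1]=[-1,2]$. Fix $\omega\in C_c^\infty(-1,2)$, symmetric about $\frac12$, with $0\le\omega\le1$ and $\omega=1$ on $[-\frac12,\frac32]$. Let $\ell=\operatorname{Lip}(g)+\|\omega'\|_\infty$ and $\kappa=2\ell$. For $R\ge1$ let $g_R$ be a mollification of $g$ with $|g_R-g|\le\frac14R^{-\alpha}\omega$. An \emph{$R$-profile} is a profile with $G=g_R$ and $a,b\in[R/2,2R]$.

\begin{prpstn}\label{super}
Let $\alpha\le1$ and $g(\lambda)\ne0$. There is $K>0$ such that the following holds for all large $R$. If some $R$-profile with speed $c$, $|c|\le C_0-1$, satisfies $U(0)\le\lambda$, then there are $c'\le c+KR^{-\alpha}$ and a strictly increasing $W\in\cC$ with
\begin{gather*}
c'W'+AW\ge g(W)+\tfrac14R^{-\alpha}\omega(W),\\
W(0)\le\lambda,\qquad W(3R)\ge1,\qquad g(W(-\infty))\le-\tfrac14R^{-\alpha}.
\end{gather*}
\end{prpstn}

\begin{proof}
Take $M,C_2$ from Proposition \ref{key} with $\delta=|g(\lambda)|/2$, and fix $K_1>C_2(1+1/\alpha)$. Let $a_0,b$ be the parameters of the given profile. Keep $b$ fixed, and for $a\ge a_0$ put
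\[
\sigma(a)=a_0^{-\alpha}-a^{-\alpha},\qquad c_a=c+K_1\sigma(a),\qquad G_a=g_R+\sigma(a)\omega .
\]
Since $0\le\sigma\le2R^{-\alpha}$, these parameters are admissible for large $R$, and $|G_a(\lambda)|\ge\delta$. Let $\mathcal A$ be the set of $a\ge a_0$ for which they admit a profile with $U(0)\le\lambda$. This set is closed and contains $a_0$.

We claim that $\mathcal A$ has no largest element. Let $a\in\mathcal A$, with profile $U$, and apply Lemma \ref{lin} b) with $a_\tau=a+\tau$. If $U(0)<\lambda$, it shows at once that $a+\tau\in\mathcal A$ for small $\tau$. If $U(0)=\lambda$, Proposition \ref{key} gives
\begin{align*}
\int\psi h^*&=\alpha a^{-1-\alpha}\int(\omega(U)-K_1h)h^*+\int\Gamma_-h^*\\
&\le a^{-1-\alpha}(\alpha C_2-\alpha K_1+C_2)\int hh^*<0,
\end{align*}
and we may take $\gamma=0$. This proves the claim.

Thus $\mathcal A$ is unbounded. As $a\to\infty$ in $\mathcal A$, a sequence of these profiles converges to a solution of
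\[
c'W'+AW=g_R(W)+a_0^{-\alpha}\omega(W)+\chi(x-b)(2-W),
\]
where $c'=c+K_1a_0^{-\alpha}$ and $W(0)\le\lambda$. Since $\frac12R^{-\alpha}\le a_0^{-\alpha}\le2R^{-\alpha}$, the differential inequality holds, and we can take $K=2K_1$. Lemma \ref{basic} b) gives $W(3R)\ge1$ for large $R$, so $W$ is strictly increasing. The value $\theta=W(-\infty)$ is a zero of $g_R+a_0^{-\alpha}\omega$, and it lies in $[0,\lambda]$ by Lemma \ref{lowend}. Hence $\omega(\theta)=1$ and $g(\theta)\le-\frac14R^{-\alpha}$.
\end{proof}

\section{Results on the Asymptotic Speed of Spread}

Let $u$ be the solution of \eqref{rde} with initial data
\begin{equation}\label{data}
u_0\in C(\R),\qquad0\le u_0\le1,\qquad u_0(-\infty)=0,\qquad u_0(+\infty)=1 .
\end{equation}
Then $u(\cdot,t)$ has the same properties for all $t$. For $0<\lambda<1$, let $X_\lambda(t)$ be any number with
\[
u(-X_\lambda(t),t)=\lambda .
\]
Thus $X_\lambda$ measures the advance of the level $\lambda$ to the left. All statements hold for every choice of $X_\lambda(t)$. Reflection replaces $X_\lambda$ by $-X_{1-\lambda}$.

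\begin{thrm}\label{main}
Let $0<\alpha\le1$, let $g$ be any Lipschitz function with $g(0)=g(1)=0$, and let $g(\lambda)\ne0$.

a) The limit
\[
c(\lambda)=\lim_{t\to\infty}X_\lambda(t)/t\in[-\infty,\infty]
\]
exists and is the same for all data \eqref{data}.

b) $c(\lambda)=+\infty$ if and only if $g\ge0$ on $[0,\lambda]$, and $c(\lambda)=-\infty$ if and only if $g\le0$ on $[\lambda,1]$.

\smallskip\noindent
If $c(\lambda)$ is finite, the following statements hold as well.

c) Equation \eqref{rde} has an increasing travelling wave $U(x+c(\lambda)t)$ with $0<U<1$ and $U(0)=\lambda$. Every level in the range of $U$ has the asymptotic speed $c(\lambda)$.

d) If $u_0(x)-H(x)=O(|x|^{-\alpha})$ as $|x|\to\infty$, then
\[
X_\lambda(t)=c(\lambda)\,t+O\big(t^{1/(1+\alpha)}\big).
\]

e) There is $C$ such that the speed $\tilde c(\lambda)$ for any other reaction $\tilde g$ satisfies $|\tilde c(\lambda)-c(\lambda)|\le C\|\tilde g-g\|_\infty$, provided $\|\tilde g-g\|_\infty$ is small enough.
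\end{thrm}

The exponent in d) cannot be lowered. Indeed, let $\beta=0$, and let $g$ be a suitable negative multiple of $\sin4\pi\zeta$. By \cite[Theorem 1.1]{cdp} with two layers, there is a solution
\[
u(x,t)=\tfrac12w(x-\xi_1(t))+\tfrac12w(x-\xi_2(t))+o(1),
\]
where $w$ is increasing, $w-H=O(|x|^{-\alpha})$, and the remainder is uniform in $x$ and vanishes initially. The quotients $\xi_i(t)/t^{1/(1+\alpha)}$ have two different finite limits.

\smallskip
In terms of \eqref{est0} and \eqref{est1}, Theorem \ref{main} has the following consequence.

\begin{crllr}\label{cor}
Let $0<\alpha\le1$, and assume \eqref{data}.

a) Property \eqref{est1} holds for all $c$ if and only if $g\ge0$ on $[0,1]$ and $g$ does not vanish identically on any interval $[\theta,1]$ with $\theta<1$.

b) If $g<0$ on some interval $(0,\delta)$, there is $c^*\in[-\infty,\infty)$ such that \eqref{est0} holds for $c>c^*$ and fails for $c<c^*$.
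\end{crllr}

We turn to the case $\alpha>1$, and write $q=\alpha/(\alpha-1)$. Note that $q>2$ and $(q-1)(\alpha-1)=1$.

\begin{thrm}\label{counter}
Let $1<\alpha<2$. There are a piecewise monotone $g\in C^1([0,1])$ with $g\ge0$, $g(0)=g(1)=0$, and a level $\lambda$ with $g(\lambda)>0$, such that
\[
\liminf_{t\to\infty}X_\lambda(t)/t<\limsup_{t\to\infty}X_\lambda(t)/t<\infty
\]
for all data \eqref{data} that vanish on a left half axis.
\end{thrm}

Here \emph{piecewise monotone} means that $[0,1]$ is a finite union of intervals on which $g$ is monotone, possibly constant. Oscillating speeds are known for \eqref{local} with oscillating tails of the data \cite{hn} and in heterogeneous media \cite{ggn}. In Theorem \ref{counter} the equation is homogeneous and the data may be step-like. The low levels are fed by long jumps from the slower bulk of the solution. At time $t$ this supply has size $t^{1-\alpha}$, so their speed reflects the quotient $g(\zeta)/\zeta^q$ at $\zeta\approx t^{1-\alpha}$, which may oscillate. The effect resembles nonlocal pulling in competition systems \cite{gl}. It is excluded by the following condition.

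\smallskip
(N) \emph{At every zero $\theta$ of $g$, each of the quotients $g(\theta+s)/s^q$ and $-g(\theta-s)/s^q$ either tends to $+\infty$ or has upper limit $\le0$ as $s\downarrow0$.}

\begin{thrm}\label{positive}
Let $1<\alpha<2$, and let $g$ be piecewise monotone and satisfy {\rm(N)}. Assume \eqref{data}, and let $u_0-H$ have compact support. If $g(\lambda)\ne0$, then $c(\lambda)=\lim X_\lambda(t)/t$ exists in $[-\infty,\infty]$ and is the same for all such data. Moreover, as $s\downarrow0$,
\begin{align*}
c(\lambda)=+\infty&\iff g(\theta+s)/s^q\to+\infty\quad\text{for every }\theta\in[0,\lambda],\\
c(\lambda)=-\infty&\iff g(\theta-s)/s^q\to-\infty\quad\text{for every }\theta\in[\lambda,1].
\end{align*}
\end{thrm}

This covers every $g$ that is real analytic on $[0,1]$, unless $q$ is an integer. The conclusion $c(\lambda)=+\infty$ extends to all data \eqref{data}. To see this, lower $g$ so that it vanishes at a point $\lambda'$ slightly above $\lambda$, and compare with a solution that takes values in $[0,\lambda']$. Thus the case $\alpha>1$ of Engler's Theorem 3.1 is included.

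\smallskip
Some questions are not settled here. We do not prove that the shape of $u$ converges to the waves in Theorem \ref{main} c), and we do not treat general levels with $g(\lambda)=0$. For $\alpha>1$, we do not decide whether positive finite limits can be allowed in (N).

\smallskip
The proofs use two more lemmas. Part a) of the first rests on the explicit waves of \cite{engler}. The role of the power $|x|^{1-\alpha}$ in both lemmas is known from \cite{mrs,gh,ac}.

\begin{lmm}\label{barrier}
a) Let $0<\alpha<2$. If $g(\theta)<0$ for some $\theta\le\lambda$, then $\limsup X_\lambda(t)/t<\infty$.

b) Let $\alpha>1$ and $c>0$. There are $\rho>0$, $\eta(c)>0$, and a smooth increasing function $\Psi_c$ with range $(0,3)$, such that $\Psi_c(x)=(|x|/\rho)^{1-\alpha}$ for $x\le-\rho$ and
\[
c\Psi_c'+A\Psi_c\ge\eta(c)\,\Psi_c^q\,\one_{\Psi_c\le1}.
\]
Moreover, $\eta(c)\to\infty$ as $c\to\infty$.
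\end{lmm}

\begin{proof}
a) By continuity we may assume that $0<\theta<\lambda$. Let $W(x)=\theta+F(y)$ with $y=x\tau^{-1/\alpha}$. Since $F(xt^{-1/\alpha})$ solves $\partial_tv+Av=0$,
\[
cW'+AW=\Big(c\tau^{-1/\alpha}+\frac y{\alpha\tau}\Big)f(y).
\]
Choose $Y>0$ such that $g(W)\le g(\theta)/2$ for $y\le-Y$ and $W\ge1$ for $y\ge Y$. Since $yf(y)$ is bounded, we have $cW'+AW\ge g(W)$ for $|y|\ge Y$ and all $c\ge0$ if $\tau$ is large. For large $c$ this holds also for $|y|\le Y$. A translate of $W$ lies above $u_0$, and comparison gives the claim.

b) Let $\Psi$ be smooth with $\Psi'>0$, $\Psi(y)=|y|^{1-\alpha}$ for $y\le-1$, and $\Psi(y)=3-y^{1-\alpha}$ for $y\ge1$. Splitting the integral \eqref{levy} at $|z|=(1+|y|)/2$ gives $|A\Psi(y)|\le C(1+|y|)^{-\alpha}\le C_3\Psi'(y)$. Put $\Psi_c(x)=\Psi(x/\rho)$ with $\rho^{\alpha-1}=2C_3/c$. Then $c\Psi_c'+A\Psi_c\ge\frac c{2\rho}\Psi'(x/\rho)$. Since $\Psi'=(\alpha-1)\Psi^q$ where $\Psi\le1$, we can take $\eta(c)=(\alpha-1)c/(2\rho)$.
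\end{proof}

\begin{lmm}\label{tail}
Let $\alpha>1$. Let $W\in C_b^2(\R)$ be strictly increasing with limits $\theta_\pm$ at $\pm\infty$, and let $cW'+AW=g(W)$ on a left half axis. Assume that $g\ge0$ on a right neighborhood of $\theta_-$. Then $c>0$, and $g(\theta_-+s)/s^q$ does not tend to $\infty$.

If also $g(\theta_-+s)=o(s^q)$ and $W(x)-\theta_-=O(|x|^{1-\alpha})$ as $x\to-\infty$, then
\begin{equation}\label{asy}
W(x)-\theta_-\sim\frac{j_+(\theta_+-\theta_-)}c\,|x|^{1-\alpha}\qquad(x\to-\infty),
\end{equation}
where $j_+>0$ depends only on $\alpha$ and $\beta$.
\end{lmm}

\begin{proof}
With $k_\pm$ from \eqref{levy}, $j_\pm=k_\pm/(\alpha(\alpha-1))$, and $\pm$ the sign of $z$, put
\[
J(x)=\int|W(x+z)-W(x)|\,\frac{k_\pm}{\alpha|z|^{\alpha}}\,dz=\int W'(x+z)\,j_\pm|z|^{1-\alpha}\,dz .
\]
Integration by parts in \eqref{levy} gives $J'=-AW$. Also $J(-\infty)=0$. Hence, near $-\infty$,
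\begin{equation}\label{int}
c\,(W(x)-\theta_-)=J(x)+\int_{-\infty}^xg(W).
\end{equation}
There is $\epsilon>0$ with $J(x)\ge\epsilon|x|^{1-\alpha}$ for $x\le-1$. Thus $c>0$, and near $-\infty$ the function
\[
V(x)=c^{-1}\Big(\epsilon|x|^{1-\alpha}+\int_{-\infty}^xg(W)\Big)
\]
is at most $W-\theta_-$. If $g(\theta_-+s)\ge Ns^q$ for small $s$, then $V'\ge NV^q/c$ near $-\infty$, so $\liminf_{x\to-\infty} V^{1-q}/|x|\ge(q-1)N/c$. But $V^{1-q}\le(\epsilon/c)^{1-q}|x|$. Therefore $N$ cannot be arbitrarily large.

Under the additional assumptions, the last term of \eqref{int} is $o(|x|^{1-\alpha})$. In the second formula for $J$, the region $x+z>x/2$ contributes $(j_+(\theta_+-\theta_-)+o(1))|x|^{1-\alpha}$, by dominated convergence. For $\delta>0$, the mean of the remaining part over $[(1+\delta)x,x]$ is at most $C_\delta|x|^{1-\alpha}(W(x/2)-\theta_-)=o(|x|^{1-\alpha})$. Now average \eqref{int} over this interval, use the monotonicity of $W$, and let $x\to-\infty$ and then $\delta\to0$. This gives \eqref{asy}.
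\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be an $R$-profile with speed $c$, $|c|\le C_0-1$, where $R$ is large. Suppose that $U(0)\le\lambda$, and take $W$ from Proposition \ref{super}. Since $g(0)=0$, we have $W(-\infty)\ge R^{-\alpha}/(4\ell)$. Choose $y_R>0$ with $|u_0-H|\le R^{-\alpha}/(4\ell)$ for $|x|\ge y_R$. Then $u_0(x)\le W(x+3R+y_R)$, and hence $u(x,t)\le W(x+3R+y_R+c't)$. This and reflection give
\begin{equation}\label{alt}
\begin{aligned}
U(0)\le\lambda&\ \Longrightarrow\ X_\lambda(t)\le(c+KR^{-\alpha})t+3R+y_R,\\
U(0)\ge\lambda&\ \Longrightarrow\ X_\lambda(t)\ge(c-KR^{-\alpha})t-3R-y_R
\end{aligned}
\end{equation}
for all $t\ge0$, after increasing $K$ if necessary. Neither $K$ nor the required size of $R$ depends on $u_0$.

\smallskip
a) Let $\underline c$ be the infimum of $\liminf X_\lambda(t)/t$, and $\overline c$ the supremum of $\limsup X_\lambda(t)/t$, over all data and all choices of $X_\lambda$. Suppose that $\underline c<c<\overline c$. Since $R$-profiles with speed $c$ exist, \eqref{alt} gives $\overline c\le c+KR^{-\alpha}$ or $\underline c\ge c-KR^{-\alpha}$. Both are false for large $R$.

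\smallskip
b) Let $g\ge0$ on $[0,\lambda]$. The conclusion of Proposition \ref{super} is then impossible. So for each $c$ and large $R$ the second case of \eqref{alt} occurs, and $c(\lambda)=\infty$. The converse is Lemma \ref{barrier} a). The other statement follows by reflection.

\smallskip
Now let $c(\lambda)$ be finite, $C_0=|c(\lambda)|+2$, and $c_\pm=c(\lambda)\pm2KR^{-\alpha}$. By \eqref{alt}, every $R$-profile with speed $c_+$ has $U(0)<\lambda$, and every $R$-profile with speed $c_-$ has $U(0)>\lambda$.

\smallskip
c) Fix $a=b=R$. By compactness there is a least $c_R\in[c_-,c_+]$ for which some $R$-profile $U_R$ has $U_R(0)\le\lambda$, and $c_R>c_-$. Lemma \ref{lin} b), with only the speed varying and $\dot c=-1$, shows that $U_R(0)=\lambda$. Along a sequence $R\to\infty$, the $U_R$ converge to a solution of $c(\lambda)U'+AU=g(U)$ with $U(0)=\lambda$. It is not constant because $g(\lambda)\ne0$, and so it is strictly increasing. By Lemma \ref{lowend} and reflection, its range lies in $(0,1)$ and contains points with $g\ne0$ arbitrarily close to both ends.

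Let $\lambda'$ be in this range, with $g(\lambda')\neq0$. The points $x_R$ with $U_R(x_R)=\lambda'$ stay bounded, so the translates $U_R(\cdot+x_R)$ are $R$-profiles. Both cases of \eqref{alt} apply to them at the level $\lambda'$. Hence $c(\lambda')=\lim c_R=c(\lambda)$. Any other level in the range lies between two such levels, and it has the same speed by the intermediate value theorem.

\smallskip
d) Here we can take $y_R=O(R)$. Using \eqref{alt} with the speeds $c_\pm$, we get $|X_\lambda(t)-c(\lambda)t|\le3KR^{-\alpha}t+CR$ for all large $R$ and all $t$. Choose $R=t^{1/(1+\alpha)}$.

\smallskip
e) Choose $R$ with $\frac14R^{-\alpha}=\|\tilde g-g\|_\infty$. The function $W$ obtained from the speed $c_+$ also gives a supersolution for $\tilde g$. Hence $\tilde c(\lambda)\le c(\lambda)+3KR^{-\alpha}$. Reflection gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
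a) Under the stated condition there are levels arbitrarily close to $1$ with $c(\lambda)=\infty$, and \eqref{est1} follows. If $g(\lambda)<0$ for some $\lambda$, then $c(\lambda)<\infty$, so \eqref{est1} fails for large $c$. If $g=0$ on $[\theta,1]$, then $u(\cdot,t)\le p_t*\max(u_0,\theta)$. At $x=0$ the right side tends to $\theta+(1-\theta)F(0)<1$.

b) The end states of a wave are zeros of $g$. By parts b) and c) of the theorem, $c(\lambda)$ therefore equals a constant $c^*<\infty$ on $(0,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $d_-$ be as in \eqref{tails}. Define $c_0>0$ by $d_-c_0^{-\alpha}=4$, and put $\hat c=2^{-q-6}c_0$. With $\eta=\eta(\hat c)$ from Lemma \ref{barrier}, choose $\theta,\epsilon\in(0,1)$ such that $\eta\theta^{1-q}\ge2^q$ and $2^q\epsilon\le\eta$. Let $\lambda=\theta/8$. We consider functions $g$ with
\begin{equation}\label{class}
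0\le g(\zeta)\le\zeta^q,\qquad g(\zeta)\ge\epsilon\zeta^q\ \text{ on }[0,\theta/2],\qquad g=0\ \text{ on }[\theta,1].
\end{equation}
For these, $\Psi_c(x+ct)$ is a supersolution if $\eta(c)\ge1$. Hence $\limsup X_\lambda(t)/t<\infty$.

\smallskip
\emph{Step 1. If $g(\zeta)=\epsilon\zeta^q$ on some interval $[0,\delta]$, then \eqref{est0} holds for all $c>\hat c$.}
Let $W=v+w$, where $v=\Psi_{\hat c}$ and $w=\theta\Psi_{\hat c}(\cdot+d)$. Choose $d$ so large that $w\ge\theta$ wherever $v\ge\delta/2$. By Lemma \ref{barrier} b),
\[
\hat cW'+AW\ge\epsilon(2v)^q\one_{v\le1}+(2w)^q\one_{w\le\theta}.
\]
Where $W\ge\theta$, we have $g(W)=0$. Elsewhere $w<\theta$, and so $v<\delta/2$. There $g(W)\le(2w)^q$ if $w\ge v$, and $g(W)\le\epsilon(2v)^q$ if $w<v$. Thus $W(x+\hat ct)$ is a supersolution. It tends to $0$ at $-\infty$, and a translate of $W$ lies above $u_0$.

\smallskip
\emph{Step 2. If $g(\zeta)=\zeta^q$ on $[s/2,\sqrt s]$ for arbitrarily small $s$, then $\limsup X_\lambda(t)/t\ge4\hat c$.}
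Fix a Lipschitz function $k$ with $0\le k\le1$, support in $[\frac12,4]$, and $k=1$ on $[1,3]$. Let $v$ solve $\partial_tv+Av=k(v)$ with $v(x,0)=\min(x_+,1)$. Then $v(+\infty,2)=3$, so $v(x,2)\ge2$ for $x\ge D_0$, with some $D_0>0$. Comparison with $\sigma v((x-y)\tau^{-1/\alpha},(t-t_0)/\tau)$ gives a doubling rule: if $g\ge\sigma/\tau$ on $[\sigma/2,4\sigma]$ and $u(\cdot,t_0)\ge\sigma$ on $[y,\infty)$, then
\[
u(\cdot,t_0+2\tau)\ge2\sigma\quad\text{on }[y+D_0\tau^{1/\alpha},\infty).
\]

Let $s$ be small and as in the hypothesis, and put $t=s^{1-q}$, so that $s=t^{1-\alpha}$. Since $g\ge0$, we have $u(x,t)\ge\frac12F((x-d)t^{-1/\alpha})$ with a fixed $d$. By the choice of $c_0$, this gives $u(\cdot,t)\ge s$ on $[-c_0t,\infty)$. Apply the doubling rule successively to all $\sigma_i=2^is\le\lambda$. We can take $\tau_i=2^q\sigma_i^{1-q}$ if $4\sigma_i\le\sqrt s$, and $\tau_i=2^q\sigma_i^{1-q}/\epsilon$ otherwise. As $s\to0$,
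\[
\sum\tau_i\le2^{q+1}t+O(\sqrt t),\qquad\sum\tau_i^{1/\alpha}=O(t^{1/\alpha})=o(t).
\]
Thus $u>\lambda$ on $[-c_0t/2,\infty)$ at some time $t'\in[t,2^{q+3}t]$, and $X_\lambda(t')/t'\ge4\hat c$.

\smallskip
\emph{Step 3. Construction of $g$.}
We construct $C^1$ functions $g_n$ that satisfy \eqref{class}. On $(0,\theta/2]$ they have the form $m_n(\zeta)\zeta^q$, with $|\zeta m_n'|\le m_n$ and $m_n=\epsilon$ near $0$. Let $g_1$ be piecewise monotone with $m_1\equiv\epsilon$. Given $g_n$, let $\bar u_n$ be the corresponding solution with data $\min(x_+,1)$. By Step 1 there is $T_n\ge n$ with $\bar u_n(-2\hat cT_n,T_n)<\lambda/2$. Choose $\delta_n<1/n$, smaller than all previous $\delta_j$, such that $m_n=\epsilon$ on $(0,\delta_n]$ and
\[
\delta_n^q\,T_n\exp(\operatorname{Lip}(g_n)T_n)<\lambda/2 .
\]
Obtain $m_{n+1}$ by raising $m_n$ on a compact subset of $(0,\delta_n)$, so that $m_{n+1}=1$ on $[s_n/2,\sqrt{s_n}]$. The condition $|\zeta m_{n+1}'|\le m_{n+1}$ can be kept if $s_n$ is small enough.

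The limit $g$ satisfies \eqref{class}, is $C^1$, and increases on $[0,\theta/2]$. It is therefore piecewise monotone. Step 2 applies to it. Since $|g-g_n|\le\delta_n^q$, estimate \eqref{dep} shows that the solution $\bar u$ for $g$ with data $\min(x_+,1)$ satisfies $\bar u(-2\hat cT_n,T_n)<\lambda$ for all $n$. The function $\bar u$ is nondecreasing in $x$, and a translate of it lies above $u$. Hence $\liminf X_\lambda(t)/t\le2\hat c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We use profiles with $[m_0,m_1]=[0,1]$, $G=g$, and $\ell=1+\operatorname{Lip}(g)$. Let $C_0$ be arbitrary. Fix $t_0>0$ with $t_0e^{\ell t_0}<e^{-\ell}$, and then $\kappa\ge2\ell$ with $C_1/\kappa<t_0e^{-\ell t_0}d_-$.

For each $|c|\le C_0$ take a sequence of profiles with $a+b\to\infty$, translated so that $U(0)=\lambda$. By Lemma \ref{basic} b), $a$ and $b$ are bounded below. Along a subsequence they converge in $(-\infty,\infty]$, at least one of them to $\infty$, and the profiles converge to a function $W$ with $W(0)=\lambda$. This function is strictly increasing. That follows from Lemma \ref{basic} b) if $a$ or $b$ stays bounded, and from $g(\lambda)\ne0$ otherwise.

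\smallskip
\emph{Step 1. If $a$ stays bounded, then $\liminf X_\lambda(t)/t\ge c$.}
In this case $W(x+ct)$ is a subsolution, and $\limsup_{x\to-\infty}|x|^\alpha W(x)\le C_1/\kappa$. Comparison with linear equations gives
\begin{gather*}
u(\cdot,t_0)\ge e^{-\ell t_0}p_{t_0}*u_0,\qquad1-u(\cdot,t_0)\le e^{\ell t_0}p_{t_0}*(1-u_0),\\
1-W(\cdot+c)\ge e^{-\ell}p_1*(1-W).
\end{gather*}
By \eqref{tails}, it follows that
\begin{gather*}
\liminf_{x\to-\infty}|x|^\alpha u(x,t_0)\ge t_0e^{-\ell t_0}d_->C_1/\kappa,\\
\limsup_{x\to\infty}x^\alpha(1-u(x,t_0))\le t_0e^{\ell t_0}d_+<e^{-\ell}d_+\le\liminf_{x\to\infty}x^\alpha(1-W(x)).
\end{gather*}
So $W\le u(\cdot,t_0)$ outside a bounded interval. Since $u(\cdot,t_0)>0$, we have $W(\cdot-d)\le u(\cdot,t_0)$ on $\R$ for large $d$, and comparison gives the claim.

By reflection, $\limsup X_\lambda(t)/t\le c$ if $b$ stays bounded. Call $c$ \emph{exceptional} if $a,b\to\infty$. Then $W$ is a travelling wave, and its limits $\theta_\pm$ are zeros of $g$. To prove that $c(\lambda)$ exists and does not depend on the data, it suffices to show that only finitely many $c\in[-C_0,C_0]$ are exceptional.

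\smallskip
\emph{Step 2. If $c$ is exceptional, then $\theta_-$ is an endpoint of a component of $\{\zeta\in[0,1]:g(\zeta)=0\}$. If $g\ge0$ on a right neighborhood of $\theta_-$, then $c>0$ and \eqref{asy} holds.}
By piecewise monotonicity, $g$ is either negative and nonincreasing, or else nonnegative, just to the right of $\theta_-$. Only the second case needs proof. There Lemma \ref{tail} and (N) give $c>0$ and $g(\theta_-+s)=o(s^q)$. Let $\theta_0$ be the left endpoint of the component that contains $\theta_-$. Choose $\delta>0$ such that $g(\zeta)<\eta(c)(\zeta-\theta_0)^q$ on $(\theta_0,\theta_-+\delta]$, and $x_1$ with $W(x_1)<\theta_-+\delta$.

Let $U$ be one of the approximating profiles, with $U(x_1)<\theta_-+\delta$ and $b>x_1$. We have $U\le1$ and $U(x)=O(|x|^{-\alpha})$ as $x\to-\infty$. So there is a least $d$ with $U\le\theta_0+\Psi_c(\cdot+d)$, and equality holds at some point $x^*$. By \eqref{levy} and Lemma \ref{barrier} b), at this point
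\[
cU'+AU\ge\eta(c)(U-\theta_0)^q .
\]
Since $cU'+AU\le g(U)$ for $x\le b$, this forces $x^*>x_1$. Hence $\Psi_c(x_1+d)\le1$, that is, $d\le-\rho-x_1$. In the limit, $W\le\theta_0+\Psi_c(\cdot-\rho-x_1)$. Therefore $\theta_-=\theta_0$, and Lemma \ref{tail} gives \eqref{asy}.

\smallskip
\emph{Step 3. There are only finitely many exceptional speeds.}
By Step 2 and its reflection, only finitely many pairs $\theta_\pm$ occur. Suppose that exceptional speeds $c_1<c_2$ have waves $W_1,W_2$ with the same limits. Let $M$ be large. By Step 2, either $W_2<W_1$ on $(-\infty,-M]$, or $g$ is nonincreasing on $[\theta_-,W_2(-M)]$. By reflection, either $W_2<W_1$ on $[M,\infty)$, or $g$ is nonincreasing on $[W_1(M),\theta_+]$.

Choose $d>0$ with $W_1(d-M)\ge W_2(M)$, and put $Z=W_2-W_1(\cdot+d)$. If $Z$ had a positive maximum at $x$, then $|x|>M$, and the alternatives above would give
\[
0\ge g(W_2(x))-g(W_1(x+d))=(c_2-c_1)W_2'(x)+AZ(x)>0 .
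\]
So $Z\le0$, and comparison gives $W_2(x+c_2t)\le W_1(x+d+c_1t)$ for all $t\ge0$. This is false for $x=-c_2t$ and large $t$.

\smallskip
\emph{Step 4. Infinite speeds.}
Suppose that $g(\theta+s)/s^q\to\infty$ for all $\theta\in[0,\lambda]$. Then Lemma \ref{tail} excludes $a\to\infty$, whatever $c$ is. Step 1 gives $c(\lambda)=\infty$.

Now suppose that the condition fails at some $\theta\le\lambda$. If $g(\theta)<0$, then $c(\lambda)<\infty$ by Lemma \ref{barrier} a). Otherwise $g(\theta)=0$ and $\theta<\lambda$, and (N) gives $g(\theta+s)\le Cs^q$ for all $s>0$. Then $\theta+\Psi_c(x+ct)$ is a supersolution for large $c$, and again $c(\lambda)<\infty$. Reflection gives the criterion for $c(\lambda)=-\infty$.
\end{proof}

\section{Facts About Comparison and Stable Kernels}

The density $f$ is smooth, positive and unimodal. There are $d_\pm>0$ with $f(x)\sim\alpha d_\pm|x|^{-1-\alpha}$ as $x\to\pm\infty$, and hence
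\begin{equation}\label{tails}
F(-x)\sim d_-x^{-\alpha},\qquad1-F(x)\sim d_+x^{-\alpha}\qquad(x\to\infty).
\end{equation}
If $\alpha>1$, there are $k_\pm>0$ such that, for $\varphi\in C_b^2(\R)$ and with $\pm$ the sign of $z$,
\begin{equation}\label{levy}
-A\varphi(x)=\int\big(\varphi(x+z)-\varphi(x)-z\varphi'(x)\big)\frac{k_\pm}{|z|^{1+\alpha}}\,dz .
\end{equation}
See \cite{zolo} and \cite{ak} for these facts.

\smallskip
As in \cite[section 4]{engler}, we work in the space $\cC$ of continuous functions with finite limits at $\pm\infty$. Convolution with $p_t$ defines a positive $C_0$ semigroup on $\cC$. Solutions of $\partial_tv+Av=\psi$ are mild solutions, that is, they are given by the variation-of-constants formula. Equation \eqref{rde} has a unique global solution for each $u_0\in\cC$, and its limits at $\pm\infty$ solve $\dot\zeta=g(\zeta)$. We call $v$ a supersolution if $\psi\ge g(v)$ and a subsolution if $\psi\le g(v)$.

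For $W,\psi\in\cC$, the equation $cW'+AW=\psi$ is understood in the sense of distributions. It is equivalent to $W=r*(\Lambda W+\psi)$, with $r$ as in \eqref{res} and any $\Lambda>0$. In that case $W(x+ct)$ is a mild solution with right side $\psi(x+ct)$.

\begin{prpstn}
Let $g:\R\to\R$ have Lipschitz constant $\ell$. If $v$ is a subsolution, $w$ is a supersolution, and $v\le w$ at $t=0$, then $v\le w$ for all $t$. If $u$ and $\tilde u$ are solutions for $g$ and $\tilde g$ with the same data, then
\begin{equation}\label{dep}
|u-\tilde u|\le te^{\ell t}\|g-\tilde g\|_\infty .
\end{equation}
\end{prpstn}

\begin{proof}
The function $z=e^{\ell t}(v-w)$ satisfies $\partial_tz+Az\le2\ell z_+$. Hence $\|z_+(t)\|_\infty\le2\ell\int_0^t\|z_+(s)\|_\infty\,ds$, and $z_+=0$ by Gronwall's inequality. The same inequality, applied to $\|u-\tilde u\|_\infty$, gives \eqref{dep}.
\end{proof}

In the rest of this section, constants depend only on $\alpha,\beta,\Lambda$ and $C_0$, where $|c|\le C_0$.

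\begin{lmm}\label{kernel}
The kernel \eqref{res} satisfies
\[
C^{-1}(1+|x|)^{-1-\alpha}\le r(x)\le C|x|^{-1}(1+|x|)^{-\alpha}.
\]
If $\alpha=1$ and $\gamma=\cos(\pi\beta/2)$, then
\begin{equation}\label{split}
\Big|r(x)-\frac{\gamma}{\pi\Lambda^2(1+x^2)}\Big|\le C|x|^{-1}(1+|x|)^{-2}.
\end{equation}
\end{lmm}

\begin{proof}
We have $p_t(y)\asymp t(t^{1/\alpha}+|y|)^{-1-\alpha}$. The lower bound comes from the times $t\in[1,2]$. For times with $|x-ct|\ge|x|/2$, use $p_t(x-ct)\le C\min(|x|^{-1},t|x|^{-1-\alpha})$. The other times, if there are any, lie in $[T/2,3T/2]$ with $T=|x/c|\ge|x|/C_0$. There $p_t\le Cp_T$, so they contribute at most
\[
Ce^{-\Lambda T/2}/|c|=CTe^{-\Lambda T/2}/|x|\le C|x|^{-1}(1+|x|)^{-2}.
\]

If $\alpha=1$, then $p_t(x-ct)=\gamma t/(\pi D)$, where $D=(x-c't)^2+\gamma^2t^2$ and $c'=c+\sin(\pi\beta/2)$. Since $D\ge x^2/C$, we have $|D^{-1}-x^{-2}|\le C(t|x|+t^2)x^{-4}$. Integration in $t$ gives \eqref{split} for $|x|\ge1$. For $|x|\le1$ it follows from the upper bound.
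\end{proof}

For finite measures $\mu,\nu$, with total variations $\|\mu\|,\|\nu\|$, define the flux across $z$ by
\begin{equation}\label{Bdef}
B_z(\mu,\nu)=\iint r(x-y)\big(\one_{y>z}-\one_{x>z}\big)\,\nu(dx)\,\mu(dy).
\end{equation}
To estimate it for $\alpha=1$ we need Calder\'on's theorem \cite{cal}: if $\phi$ is Lipschitz continuous, the integral operators with kernels
\[
\frac{\phi(x)-\phi(y)}{(x-y)^2}\,\one_{|x-y|>\epsilon}
\]
have norm at most $C\|\phi'\|_\infty$ on $L^2(\R)$, uniformly in $\epsilon>0$. The passage from $L^2$ functions to measures below is the usual Calder\'on--Zygmund argument.

\begin{prpstn}\label{bil}
Let $\alpha\le1$, let $\mu,\nu$ be finite positive measures, and let $I$ be an interval of length $\rho\ge1$. There is $z\in I$ for which \eqref{Bdef} converges absolutely and
\[
|B_z(\mu,\nu)|\le C\rho^{-1-\alpha}\|\mu\|\,\|\nu\| .
\]
\end{prpstn}

\begin{proof}
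We may assume that $\|\mu\|=\|\nu\|=1$. Let $\cM$ be the centered Hardy--Littlewood maximal operator. If $N\ge24$ is a sufficiently large absolute constant, the set $I_1$ of $z\in I$ with $\cM\mu(z),\cM\nu(z)\le N/\rho$ has measure at least $3\rho/4$. For $z\in I_1$, the pairs $(x,y)$ with $\one_{y>z}\ne\one_{x>z}$ and $|x-y|\le s$ have $\nu\otimes\mu$-measure at most $C\min(s^2/\rho^2,1)$. If $\alpha<1$, summation over dyadic $s$ gives
\[
|B_z(\mu,\nu)|\le C\sum_ss^{-1-\alpha}\min(s^2/\rho^2,1)\le C\rho^{-1-\alpha}.
\]

Let $\alpha=1$. For $z\in I_1$, the remainder in \eqref{split} contributes at most $C\rho^{-2}\sum_ss(1+s)^{-2}\le C\rho^{-2}$. It remains to treat the form $\tilde B_z$ in which $r$ is replaced by $k(x)=1/(1+x^2)$. The kernel $k$ is an average of the kernels $x^{-2}\one_{|x|>\epsilon}$, with respect to the distribution function $\epsilon^2/(1+\epsilon^2)$. Also $\phi(y)-\phi(x)=\int\phi'(z)(\one_{y>z}-\one_{x>z})\,dz$. Calder\'on's theorem, with $\phi'(z)=\one_I(z)\operatorname{sign}\tilde B_z(v,w)$, therefore gives
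\begin{equation}\label{L2}
\int_I|\tilde B_z(v,w)|\,dz\le C\|v\|_2\|w\|_2\qquad(v,w\in L^1\cap L^2).
\end{equation}

Let $J$ run through the maximal half-open dyadic intervals with $\mu(J)>N|J|/\rho$. Their total length is at most $\rho/N$. Write $\mu=\mu'+\sum_J\mu_J$, where $\mu_J=\one_J\mu-\frac{\mu(J)}{|J|}\one_J\,dx$. Then $\mu'$ is a probability density bounded by $2N/\rho$, each $\mu_J$ has mean zero, and $\sum\|\mu_J\|\le2$. Decompose $\nu$ in the same way. Remove from $I_1$ the concentric triples of all intervals in both decompositions. The remaining set $I_2$ has measure at least $\rho/2$.

Let $z\in I_2$ and $d_J=\operatorname{dist}(z,J)$. Only points $x$ separated from $J$ by $z$ contribute to $\tilde B_z(\mu_J,\nu)$. Since $\mu_J$ has mean zero and $|k'(s)|\le2|s|^{-3}$,
\[
|\tilde B_z(\mu_J,\nu)|\le C\|\mu_J\|\,|J|\int\frac{\nu(dx)}{(|x-z|+d_J)^3}\le\frac C\rho\,\|\mu_J\|\,\frac{|J|}{d_J^{2}} .
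\]
Now $\int_{I_2}|J|d_J^{-2}\,dz\le2$, and so $\int_{I_2}|\tilde B_z(\mu-\mu',\nu)|\,dz\le C/\rho$. The same argument applies to $\tilde B_z(\mu',\nu-\nu')$, because $\cM\mu'\le2N/\rho$. By \eqref{L2}, the same bound holds for $\tilde B_z(\mu',\nu')$. Hence the mean of $|\tilde B_z(\mu,\nu)|$ over $I_2$ is at most $C\rho^{-2}$, and some $z\in I_2$ has the required property.
\end{proof}

\end{document}
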